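\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\imp}{\Rrightarrow}
\newcommand{\noeq}{\not\simeq}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\pResU}{\mathrm{pResU}}
\newcommand{\wit}{\seq{\mathrm{wit}(D)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cost}[1]{\lVert #1\rVert}

\begin{document}

\title{A Short Proof that SCAN Derivations Yield Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Second-order quantifier elimination asks for a first-order equivalent of a formula with quantified predicates. Achammer, Hetzl and Schmidt showed that a terminating run of the SCAN algorithm on a clause set also yields a witness, that is, an instance of the quantifiers which is equivalent to the quantified formula. We give a short proof of their theorem. It assigns a cost to every clause and observes that resolution lowers it. This replaces both the structural description of resolution closures and the duality argument of the original proof. The theorem is proved under the purification condition which the original proof uses. An example shows that it is false under the more liberal wording of that condition.
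\end{abstract}

\section{Introduction}

In \emph{second-order quantifier elimination (SOQE)} one is given a formula $\exists\seq X\,\varphi$ with first-order $\varphi$ and looks for a first-order $\psi$ with
\[
\exists\seq X\,\varphi\equiv\psi .
\]
For instance, $\varPhi=\exists X\,((X(a)\lor X(b))\land\forall u\,(X(u)\to B(u)))$ is equivalent to $B(a)\lor B(b)$. The problem arises in modal correspondence theory and in knowledge representation, see~\cite{GSS}. It is usually attacked either by saturation, as in the SCAN algorithm~\cite{GO}, or by rewriting towards Ackermann's Lemma~\cite{Ack}, as in the DLS algorithm~\cite{DLS}.

A stronger demand is that the equivalent be an instance of $\varphi$. A \emph{witness} for $\exists\seq X\,\varphi$ is a tuple $\seq\alpha$ of predicate expressions such that
\[
\exists\seq X\,\varphi\equiv\varphi[\seq X\leftarrow\seq\alpha]. \tag{$\ast$}
\]
Thus $\lambda u.B(u)$ is a witness for $\varPhi$. Witnesses link SOQE with the solution of formula equations~\cite{Wer}. Achammer, Hetzl and Schmidt~\cite{AHS25} associate a tuple $\wit$ of possibly infinite expressions with every SCAN derivation $D$. Their main theorem says that $\wit$ is a witness whenever $D$ eliminates $\seq X$. An extended version~\cite{AHS26} adds a fixpoint representation and a finer treatment of redundancy.

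Our contribution is a simpler proof of this theorem. The one difficult step of SCAN is the deletion of a purified clause $P$. In~\cite{AHS25} it is handled by describing all iterated resolvents of a clause with $P$, proving that this description is closed under substitution of clauses for literals, and transferring the result from one polarity to the other by a duality lemma. We instead fix a structure and count how many uses of $P$ are needed to refute a literal in it. A single lemma about this number, applied twice, settles the step for both polarities.

The statement needs one clarification. The proof in~\cite{AHS25} uses that the clauses which remain after deleting $P$ imply all their \emph{iterated} resolvents with $P$. The extended version~\cite{AHS26} makes this the explicit aim of purification, and we take it as the definition. The wording in~\cite{AHS25} asks only that the \emph{immediate} resolvents be redundant, for an arbitrary sound notion of redundancy. Read in that way the theorem is false, as we show in Sect.~\ref{sec:discussion}.

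The ingredients of our argument have precedents. Counting the nodes of proof trees is a known route to the completeness of SLD resolution~\cite{AvE,Sta}, and Lemma~\ref{lem:cost} is a completeness statement of this kind, relative to a structure. Repairing a model by flipping instances of one literal is familiar from blocked clauses~\cite{KSSTB}. The inductive definition behind our costs is related to the fixpoints in~\cite{NS,AHS26}. The witness construction and the reduction to single derivation steps are those of~\cite{AHS25}. We do not assume any result of these papers.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:scan} and~\ref{sec:witness} recall the calculus and the witnesses and state the theorem, which is proved in Sect.~\ref{sec:proof}. Section~\ref{sec:test} derives a test for purification from the same argument, and Sect.~\ref{sec:discussion} discusses the hypothesis.

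\section{Preliminaries}\label{sec:prelim}

We work in classical logic with equality $\simeq$ and allow infinite conjunctions and disjunctions. A \emph{structure} $\M$ with domain $M$ interprets the predicate variables as well as the symbols of the language. A \emph{valuation} $\nu$ maps individual variables into $M$, and $\seq t^{\,\nu}$ is the value of a tuple of terms. We write $\varphi\imp\psi$ if $\varphi\to\psi$ is valid.

A \emph{clause} is a finite set of literals, written as a disjunction. (The proofs apply equally to multisets.) When we single out a literal by writing $C=\ell\lor C'$, the clause $C'$ consists of the other literals. A clause set stands for the conjunction of its clauses, with the individual variables universally quantified. The \emph{constraint} $\seq s\noeq\seq t$ is $s_1\noeq t_1\lor\dots\lor s_n\noeq t_n$. If $L$ is $X$ or $\neg X$ for a predicate variable $X$, then $L^\perp$ is the other of the two, and an \emph{$L$-literal} is a literal of the form $L(\seq t)$.

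A \emph{predicate expression} has the form $\lambda\seq u.\varphi$ and has no free individual variables. The formula $\psi[\seq X\leftarrow\seq\alpha]$ holds in $\M$ iff $\psi$ holds after $\seq X$ is reinterpreted by the relations which $\seq\alpha$ defines in $\M$. Consequently such substitutions preserve $\imp$, and $\psi[\seq X\leftarrow\seq\alpha]\imp\exists\seq X\,\psi$. Substitutions are composed from left to right.

\section{The SCAN Algorithm}\label{sec:scan}

Fix a tuple $\seq X$ of predicate variables, and let $X$ range over its members. SCAN infers clauses by constraint resolution, factoring and constraint elimination:
\[
\frac{C\lor L(\seq t)\qquad C'\lor L^\perp(\seq s)}{\seq s\noeq\seq t\lor C\lor C'}
\qquad
\frac{C\lor L(\seq t)\lor L(\seq s)}{\seq s\noeq\seq t\lor C\lor L(\seq t)}
\qquad
\frac{\seq s\noeq\seq t\lor C}{C\sigma}
\]
The premises of the first rule are renamed apart, and $\sigma$ is a most general unifier of $\seq s$ and $\seq t$. The rules are sound. In the first two, a valuation which falsifies the conclusion gives $\seq s$ and $\seq t$ the same value and so falsifies a premise. In the third, the conclusion is an instance of the premise without some false literals $r\noeq r$.

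\begin{definition}\label{def:purified}
An \emph{$X$-pointed clause} $P=\underline{L(\seq t)}\lor C_P$ is a clause with a marked literal, where $L$ is $X$ or $\neg X$. Given $P$, we always write $K$ for $L^\perp$. If $C=K(\seq s)\lor C'$ and $P$ are renamed apart, then
\[
\seq s\noeq\seq t\lor C'\lor C_P
\]
is a \emph{$P$-resolvent} of $C$. Let $\Res_P(C)$ be the least clause set which contains $C$ and is closed under $P$-resolvents, and let $\Res_P(N)=\bigcup_{C\in N}\Res_P(C)$. We say that $P$ is \emph{purified in $N$} if $N\imp\Res_P(N)$.
\end{definition}

\begin{definition}
The calculus $\mathcal C$ has the following steps from a clause set $N$ to a clause set $N'$.
\begin{description}
\item[Inference:] $N'$ is $N$ plus the conclusion of a rule with premises in $N$.
\item[Redundancy elimination:] $N'$ results from $N$ by any simplification such that $N'\equiv N$.
\item[Extended purity deletion] $\mathrm{ExtPurDel}^p_X$, for $p\in\{+,-\}$: every clause of $N$ which contains $X$ has an occurrence of $X$ of polarity $p$, and $N'$ consists of the clauses of $N$ without $X$.
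\item[Purified clause deletion] $\mathrm{PurDel}_P$: $N=N'\uplus\{P\}$, and $P$ is purified in $N'$.
\end{description}
A \emph{$\mathcal C$-derivation from $N$} is a sequence $D=(D_1,\dots,D_m)$ of steps, where $D_i$ leads from $N_{i-1}$ to $N_i$ and $N_0=N$. It is \emph{$\seq X$-eliminating} if no member of $\seq X$ occurs in $N_m$.
\end{definition}

\section{Witness Extraction from SCAN Derivations}\label{sec:witness}

The deletion of $P$ is undone by the following predicate from~\cite{AHS25}.

\begin{definition}\label{def:presu}
Let $P$ be $X$-pointed and let $\seq c$ be distinct fresh constants. With $R(\seq c,\seq v)$ ranging over $\Res_P(K(\seq c))$, where $\seq v$ lists the variables of $R$, put
\[
\pResU_P:=\begin{cases}
\lambda\seq u.\bigwedge_R\forall\seq v\,R(\seq u,\seq v)&\text{if }K=X,\\
\lambda\seq u.\bigvee_R\exists\seq v\,\neg R(\seq u,\seq v)&\text{if }K=\neg X.
\end{cases}
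\]
\end{definition}

Both cases say the same thing about $K$:
\begin{equation}\label{eq:uniform}
K(\seq c)[X\leftarrow\pResU_P]\equiv\Res_P(K(\seq c)).
\end{equation}

\begin{definition}
For a step $S$ define the substitution
\[
\tau_S:=\begin{cases}
[X\leftarrow\lambda\seq u.\top]&\text{if }S=\mathrm{ExtPurDel}^+_X,\\
[X\leftarrow\lambda\seq u.\bot]&\text{if }S=\mathrm{ExtPurDel}^-_X,\\
[X\leftarrow\pResU_P]&\text{if }S=\mathrm{PurDel}_P\text{ and $P$ is $X$-pointed},\\
\text{the identity}&\text{otherwise}.
\end{cases}
\]
With fresh predicate variables $\seq W$, put $\wit:=\seq X\tau_{D_1}\cdots\tau_{D_m}[\seq X\leftarrow\seq W]$.
\end{definition}

This is the backward recursion of~\cite{AHS25} written as one composition. We can now state the result.

\begin{theorem}\label{thm:main}
For every $\seq X$-eliminating $\mathcal C$-derivation $D$ from $N$ we have
\[
\exists\seq X\,N\equiv N[\seq X\leftarrow\wit].
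\]
\end{theorem}

\begin{example}
The clauses of $\varPhi$ are $X(a)\lor X(b)$ and $P=\underline{\neg X(u)}\lor B(u)$. Resolution and constraint elimination add $B(a)\lor X(b)$, $X(a)\lor B(b)$ and $B(a)\lor B(b)$. Then $\mathrm{PurDel}_P$ and $\mathrm{ExtPurDel}^+_X$ leave $B(a)\lor B(b)$. Here $\pResU_P\equiv\lambda u.X(u)\land B(u)$, and substituting $\lambda u.\top$ for $X$ gives $\lambda u.B(u)$.
\end{example}

\section{Proof of Main Result}\label{sec:proof}

We first derive the theorem from the following property of $\pResU_P$ and then prove that property.

\begin{lemma}[Repair lemma]\label{lem:repair}
Let $P$ be $X$-pointed and $\tau=[X\leftarrow\pResU_P]$. Then $P\tau$ is valid, and $\Res_P(C)\imp C\tau$ for every clause $C$.
\end{lemma}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Every step satisfies
\[
N_{i-1}\imp N_i\qquad\text{and}\qquad N_i\imp N_{i-1}\tau_{D_i}.
\]
For inferences and redundancy elimination the two sets are equivalent. For the deletion steps the first implication holds since $N_i\subseteq N_{i-1}$. In extended purity deletion, $\tau_{D_i}$ makes the deleted clauses true and does not change the others. In purified clause deletion, $N_i\imp\Res_P(N_i)$, so Lemma~\ref{lem:repair} gives $N_i\imp(N_i\cup\{P\})\tau_{D_i}$.

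Chaining these implications yields $N\imp N_m$ and $N_m\imp N\tau_{D_1}\cdots\tau_{D_m}$. As $\seq X$ does not occur in $N_m$, we may quantify $\seq X$ in the first and replace it by $\seq W$ in the second. Hence
\[
\exists\seq X\,N\imp N_m\imp N[\seq X\leftarrow\wit]\imp\exists\seq X\,N. \tag*{$\square$}
\]

It remains to prove Lemma~\ref{lem:repair}. Fix $P=\underline{L(\seq t)}\lor C_P$ and a structure $\M$. An \emph{$M$-literal} is a literal whose arguments are elements of $M$. Evaluating the arguments of a literal $\ell$ under $\nu$ gives an $M$-literal $\ell^\nu$. We read $P$ as the rule that $K(\seq t)$ is refuted once all literals of $C_P$ are.

\begin{definition}\label{def:cost}
\emph{Refutations} of $M$-literals are generated as follows.
\begin{enumerate}[(a)]
\item An $M$-literal which is false in $\M$ has a refutation of size $0$.
\item If $\nu$ is a valuation and $\ell^\nu$ has a refutation of size $n_\ell$ for each $\ell\in C_P$, then $K(\seq t^{\,\nu})$ has a refutation of size $1+\sum_{\ell\in C_P}n_\ell$.
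\end{enumerate}
The \emph{cost} $\cost{\cdot}$ of an $M$-literal is the least size of a refutation, or $\infty$ if it has none. For a clause $C$ put $\cost C_\nu:=\sum_{\ell\in C}\cost{\ell^\nu}$ and $\cost C:=\min_\nu\cost C_\nu$.
\end{definition}

\begin{example}
For $P=\underline{\neg X(u)}\lor\neg B(u,v)\lor X(v)$, the cost of $X(m)$ is the length of a shortest $B$-path from $m$ to an element outside $X$.
\end{example}

An $M$-literal or a clause has cost $0$ iff it is false in $\M$. By (b), every $\nu$ satisfies
\begin{equation}\label{eq:cost}
\cost{K(\seq t^{\,\nu})}\le 1+\cost{C_P}_\nu .
\end{equation}
An $M$-literal of finite positive cost has a smallest refutation, which ends in (b). So it is $K(\seq t^{\,\nu})$ for some $\nu$ for which \eqref{eq:cost} is an equality. In particular, $M$-literals other than $K$-literals have cost $0$ or $\infty$.

\begin{lemma}[Cost lemma]\label{lem:cost}
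Let $C$ be a clause.
\begin{enumerate}[(i)]
\item If $0<\cost C<\infty$, then $\cost R<\cost C$ for some $P$-resolvent $R$ of $C$.
\item $\M\models\Res_P(C)$ iff $\cost C=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\nu$ with $\cost C_\nu=\cost C$. Some literal of $C$ has finite positive cost under $\nu$. Hence $C=K(\seq s)\lor C'$, and there is a valuation $\mu$ with $\seq s^{\,\nu}=\seq t^{\,\mu}$ and $\cost{K(\seq s^{\,\nu})}=1+\cost{C_P}_\mu$. Since $C$ and $P$ are renamed apart, we may take $\mu=\nu$. The constraint of $R=\seq s\noeq\seq t\lor C'\lor C_P$ is then false under $\nu$, so
\[
\cost R_\nu\le\cost{C'}_\nu+\cost{C_P}_\nu=\cost C-1 .
\]

(ii) If $\cost C<\infty$, repeated use of (i) reaches a clause of $\Res_P(C)$ of cost $0$, and this clause is false in $\M$. Conversely, a false clause of $\Res_P(C)$ has cost $0$. So it suffices to show that finite cost passes from a resolvent $R=\seq s\noeq\seq t\lor C'\lor C_P$ back to its premise $K(\seq s)\lor C'$. Let $\cost R_\nu<\infty$. The constraint contains no $K$-literal, so it has cost $0$, which means $\seq s^{\,\nu}=\seq t^{\,\nu}$. By~\eqref{eq:cost},
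\[
\cost{K(\seq s)\lor C'}_\nu\le 1+\cost{C_P}_\nu+\cost{C'}_\nu<\infty. \tag*{$\square$}
\]
\end{proof}

We apply the cost lemma first to the unit clause $K(\seq c)$, to find out what $\pResU_P$ defines, and then to the clause $C$.

\medskip
\noindent\emph{Proof of Lemma~\ref{lem:repair}.}
Let $\M^*$ result from $\M$ by interpreting $X$ as the relation which $\pResU_P$ defines in $\M$. We must show that $\M^*\models P$, and that $\M^*\models C$ if $\M\models\Res_P(C)$.

Given a tuple $\seq m$ from $M$, interpret $\seq c$ as $\seq m$. This does not affect the costs of $M$-literals, as $\seq c$ does not occur in $P$. By~\eqref{eq:uniform} and Lemma~\ref{lem:cost}(ii),
\begin{equation}\label{eq:star}
\M^*\models K(\seq m)\quad\text{iff}\quad\cost{K(\seq m)}=\infty .
\end{equation}
It follows that \emph{every $M$-literal of infinite cost is true in $\M^*$}. For $K$-literals this is~\eqref{eq:star}. Any other such literal is true in $\M$. If it does not contain $X$, it stays true. If it is $L(\seq m)$, then $K(\seq m)$ has cost $0$ and is false in $\M^*$ by~\eqref{eq:star}.

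If $\M\models\Res_P(C)$, then $\cost C=\infty$ by Lemma~\ref{lem:cost}(ii). So under every valuation $C$ has a literal of infinite cost, and $\M^*\models C$.

For $P$, let $\nu$ be any valuation. If $\cost{C_P}_\nu=\infty$, then a literal of $C_P$ is true in $\M^*$ under $\nu$. Otherwise $K(\seq t^{\,\nu})$ has finite cost by~\eqref{eq:cost}, so $L(\seq t^{\,\nu})$ is true in $\M^*$ by~\eqref{eq:star}. Hence $\M^*\models P$. \hfill$\square$

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{A Test for Purification}\label{sec:test}

An implementation has to recognize purified clauses by looking at immediate resolvents. The cost lemma justifies such a test with little extra work. The idea of using a restricted subsumption modulo variable elimination for this purpose is due to~\cite{AHS26}.

\emph{Variable elimination} turns $v\noeq r\lor C$ (or $r\noeq v\lor C$) into $C[v\leftarrow r]$, where $v$ is a variable which is not a proper subterm of $r$. Given $P$, say that a clause $E$ \emph{covers} a clause $R$ if some sequence of variable eliminations turns $R$ into a clause $R'$ such that $E\sigma\subseteq R'$, for a substitution $\sigma$ which keeps the $K$-literals of $E$ distinct.

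\begin{proposition}\label{prop:test}
Suppose that every $P$-resolvent of a clause of $N$ is covered by a clause of $N$, or else has no $K$-literal and is implied by $N$. Then $P$ is purified in $N$.
\end{proposition}

\begin{proof}
Fix $\M\models N$. We claim that $\cost E\le\cost R$ if $E$ covers $R$. Let $\cost R_\nu<\infty$. An eliminated literal $v\noeq r$ has finite cost, so $v$ and $r$ have the same value under $\nu$. Therefore $\cost{R'}_\nu\le\cost R_\nu$. Let $\mu(v)=(v\sigma)^\nu$ for all variables $v$. Under $\mu$, the $K$-literals of $E$ contribute distinct summands of $\cost{R'}_\nu$. The other literals of $E$ have finite cost and so contribute $0$. Thus $\cost E_\mu\le\cost{R'}_\nu$, which proves the claim.

Suppose that $N$ has a clause of finite cost, and choose one, $C$, of least cost. This cost is positive since $\M\models C$. By Lemma~\ref{lem:cost}(i), $C$ has a cheaper resolvent $R$. By the claim and minimality, no clause of $N$ covers $R$. So $R$ has no $K$-literal and is true in $\M$, which gives $\cost R=\infty$, a contradiction. Hence all clauses of $N$ have infinite cost, and $\M\models\Res_P(N)$ by Lemma~\ref{lem:cost}(ii). \hfill$\square$
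\end{proof}

\section{Discussion}\label{sec:discussion}

\subsubsection{Arbitrary redundancy criteria.}
In the wording of~\cite{AHS25}, $P$ is purified in $N$ if its immediate resolvents with $N$ are redundant, for any notion of redundancy which respects entailment and preserves equivalence. The proof there infers $N\imp\Res_P(N)$ from this. Whenever that inference is correct, Theorem~\ref{thm:main} gives the theorem exactly as stated there. In general both the inference and the statement fail. Adapting an example from~\cite[Sect.~3]{KSSTB}, let
\[
C=\neg B(u,v)\lor X(u,v)\lor X(v,u),\qquad P=\underline{\neg X(u',v')}\lor\neg X(v',u').
\]
After variable elimination, the two $P$-resolvents of $C$ are
\[
\neg B(u,v)\lor X(v,u)\lor\neg X(v,u),\qquad \neg B(u,v)\lor X(u,v)\lor\neg X(u,v).
\]
Both are tautologies, and declaring valid clauses redundant meets the two requirements. So the liberal wording admits the $X$-eliminating derivation $(\mathrm{PurDel}_P,\mathrm{ExtPurDel}^+_X)$ from $\{C,P\}$. Since $\pResU_P\equiv\lambda uv.X(u,v)\land\neg X(v,u)$, the extracted predicate is equivalent to $\lambda uv.\bot$. Now take the domain $\{0,1\}$ with $B=\{(0,1),(1,0)\}$. The relation $\{(0,1)\}$ satisfies both clauses, but the empty relation falsifies $C$.

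No other extraction could succeed, because $\exists X\,\{C,P\}$ has no witness in its language. Indeed, interpret all free predicate variables as empty. Exchanging $0$ and $1$ is then an automorphism, so a definable relation contains both of $(0,1)$ and $(1,0)$ or neither. It falsifies $P$ in the first case and $C$ in the second. The redundancy criteria must therefore be restricted, as they already are in~\cite{AHS26}.

\subsubsection{Necessity of purification.}
If $N$ has no $L$-literal, the condition in Definition~\ref{def:purified} is exactly what the deletion step needs. By~\eqref{eq:star}, an $M$-literal other than an $L$-literal is true in $\M^*$ iff it has infinite cost. Lemma~\ref{lem:cost}(ii) then gives $N[X\leftarrow\pResU_P]\equiv\Res_P(N)$. So for such $N$ we have $N\imp N[X\leftarrow\pResU_P]$ iff $P$ is purified in $N$.

\subsubsection{Fixpoints.}
By~\eqref{eq:star}, the tuples at which $K$ is false in $\M^*$ form the least set generated by Definition~\ref{def:cost}. That the witnesses have a fixpoint description is shown in~\cite{AHS26}. In our proof the description comes from the same lemma as their correctness.

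\section{Conclusion}

We have proved the witness theorem for SCAN from one observation: in a given structure, a clause has finite cost iff resolution with the deleted clause leads from it to a false clause. Applied to a unit clause, this identifies the extracted predicate. Applied to the remaining clauses, it shows that they stay true. The same descent justifies a subsumption test for purification.

\end{document}
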